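\documentclass[doublecol]{epl2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\title{Exponential temperature scaling of a spin-star fuel for a photonic Carnot engine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exponential scaling of a spin-star fuel}
\institute{}
\abstract{The central spin of a thermal spin-star network can be hotter than the surrounding bath and can fuel a photonic Carnot engine. Numerical fits have suggested that its temperature grows with the number $N$ of outer spins as a power of up to $N^4$. We prove that for resonant XX coupling the growth is exponential, at every bath temperature and coupling strength. For a homogeneous star the temperature is asymptotically proportional to $\sqrt N e^{cN}$, with rate and prefactor in closed form. Disorder in the couplings at fixed mean can only raise it, and an exact identity relates it to the quantum correlations of the network. For any other XXZ anisotropy, a large star has either a bounded temperature or a population inversion. The efficiency of the lossless engine approaches unity exponentially in $N$, while the preparation work per spin is linear in $N$. With the atomic and cavity damping rates for which about $70\%$ was reported, we derive an efficiency above $99.2\%$, using a larger star and a shorter transit time.}
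\begin{document}
\maketitle

\section{Introduction}
A quantum heat engine can be driven by a stream of suitably prepared particles, known as a quantum fuel, in place of a hot reservoir. In the photonic Carnot engine (PCE) the particles cross a cavity and heat its field, whose radiation pressure moves a mirror~\cite{scully}. The gain obtained from weak atomic coherence is small and easily lost to damping~\cite{quan}. This has led to a search for fuels that improve rapidly with their size $N$. Enhancements of order $N^2$ are known for superradiant clusters~\cite{hardal}, multilevel atoms~\cite{multilevel} and collisions with multiqubit clusters~\cite{manatuly}.

A high temperature can also be reached by tuning the injected coherence towards the maser threshold~\cite{dag,wang}. In the recent multilevel analysis of Wang {\it et al.}~\cite{wang}, the temperature obtained from a weak-coupling rate equation diverges at a finite $N$, beyond which that equation has no physical steady state. In the cooling mode of the same engine, which is available for all $N$, the efficiency approaches unity as $1/\ln N$.

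Dillenschneider and Lutz avoided the injection of coherence by using one atom of an interacting thermal pair as the fuel~\cite{lutz}. T\"urkpen\c{c}e, Altintas, Paternostro and M\"ustecapl{\i}o\u{g}lu extended this idea to the centre of a spin-star network with XXZ coupling~\cite{star}. Their polynomial fits for small networks range from linear growth of the temperature at anisotropy $\lambda=0$ to quartic growth at $\lambda=1$, where they found an efficiency of about $70\%$. As far as we know, $N^4$ is the steepest scaling law reported for a thermal fuel (see ref.~\cite{review} for a review). Their preprint leaves two questions open: the rigorous relation of the scaling to quantum correlations, and its fate under inhomogeneous coupling. Later studies of the star include cooling by Ising coupling~\cite{arisoy} and a ground-state transition of the XXZ model~\cite{shao}.

Here we show that the temperature grows {\it exponentially} with $N$ at $\lambda=0$, the case that appears least favourable in the fits. The fuel stays below the maser threshold for every $N$, with no tuning of the coupling strengths or of the bath temperature. We answer both open questions for this fuel, determine the large-$N$ behaviour for every other $\lambda$, and bound the performance of the damped engine analytically.

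Our argument uses the supersymmetry of the XX central-spin model, which pairs its bright states and leaves its dark states unpaired. This structure is due to Villazon, Chandran and Claeys~\cite{villazon} and was extended by van Tonder and Links~\cite{links}. We observe that it makes the unnormalized thermal polarization of the central spin a Witten index~\cite{witten}, independent of the couplings. The partition function, by contrast, gains an exponentially large factor from the couplings.

\section{Initialization}
We take the network of ref.~\cite{star} and allow each bond its own strength $J_i\ge0$. With $\hbar=k_B=1$, the Hamiltonian is $H=H_0+V+\lambda V_z$, where
\begin{align}
H_0&=\frac{\omega}{2}\sum_{i=0}^N\sigma_{iz},\qquad
V_z=\sum_{i=1}^N\frac{J_i}{4}\sigma_{0z}\sigma_{iz},\nonumber\\
V&=\sum_{i=1}^N\frac{J_i}{4}(\sigma_{0x}\sigma_{ix}+\sigma_{0y}\sigma_{iy}),\label{ham}
\end{align}
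and $\omega>0$. As in ref.~\cite{star}, the network is assumed to reach the Gibbs state $\rho=e^{-\beta H}/Z$ at the bath temperature $T_b=1/\beta$. Since $[H,H_0]=0$, the reduced state of the central spin is diagonal, with populations $p_e$ and $p_g$. Its polarization $m$ defines its temperature $T_q$ through
\begin{equation}
m=p_g-p_e=-\langle\sigma_{0z}\rangle=\tanh(\omega/2T_q).
\end{equation}
We write $m_b=\tanh(\beta\omega/2)$ and $Z_0=\Tr\,e^{-\beta H_0}$ for the uncoupled values.

Let $\lambda=0$. The operator $V$ commutes with $H_0$ and anticommutes with $\sigma_{0z}$. For $k\ge1$, moving one factor $V$ around the trace changes the sign of $\Tr[\sigma_{0z}e^{-\beta H_0}V^k]$, so this trace vanishes. Any function $f$ agrees with a polynomial at zero and on the spectrum of $V$. Hence
\begin{equation}\label{index}
\Tr[\sigma_{0z}e^{-\beta H_0}f(V)]=-f(0)\,m_bZ_0 .
\end{equation}
The choice $f(V)=e^{-\beta V}$ gives the exact relation
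\begin{equation}\label{exact}
\tanh\frac{\omega}{2T_q}=\frac{Z_0}{Z}\tanh\frac{\omega}{2T_b}.
\end{equation}
In particular $m>0$ for all $N$, $J_i$ and $T_b$, so the fuel is never inverted.

Next we bound $Z$ from below, keeping $\lambda$ general for later use. If $\vec\sigma_0$ is replaced by a classical vector $\vec u$, outer spin $i$ has the Hamiltonian $\vec h_i\cdot\vec\sigma_i/2$. The outer spins then have the partition function $e^{\Phi(\vec u)}$, where
\begin{align}
\vec h_i&=\left(J_iu_x/2,\;J_iu_y/2,\;\omega+\lambda J_iu_z/2\right),\nonumber\\
\Phi(\vec u)&=\sum_{i=1}^N\ln\big[2\cosh(\beta|\vec h_i|/2)\big].
\end{align}
For a unit vector $\vec u$, let $R=\vec u\cdot\vec\sigma_0$. The Hamiltonians $H$ and $RHR$ have the same partition function, and their average is $H$ with $\vec\sigma_0$ replaced by $\vec uR$. The function $\Tr\,e^X$ is convex on Hermitian matrices~\cite{carlen}. Summing over the eigenvalues $R=\pm1$, we obtain
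\begin{equation}\label{pinch}
Z\ge\sum_{\pm}\exp\left[\Phi(\pm\vec u)\mp\beta\omega u_z/2\right].
\end{equation}
For $\vec u$ along $x$ this reads $Z\ge2\prod_i2\cosh(\beta\epsilon_i/2)$, with $\epsilon_i=\sqrt{\omega^2+J_i^2/4}$. At $\lambda=0$, eq.~(\ref{exact}) now yields
\begin{align}
0<m&\le\sinh(\beta\omega/2)\,e^{-cN},\label{mbound}\\
c&=\frac1N\sum_{i=1}^N\ln\frac{\cosh(\beta\epsilon_i/2)}{\cosh(\beta\omega/2)}.\label{rate}
\end{align}
Using $\mathrm{artanh}\,m\le m/(1-m)$, we arrive at our main result,
\begin{equation}\label{main}
T_q\ge\frac{\omega}{2}\left[\frac{e^{cN}}{\sinh(\beta\omega/2)}-1\right],
\end{equation}
which holds for every $N$. The rate $c$ stays bounded away from zero whenever a finite fraction of the couplings does. We show in the next section that it is the exact rate. For the rest of this section we keep $\lambda=0$.

Convexity also settles the effect of inhomogeneity at finite $N$. The function $Z(J_1,\dots,J_N)$ is convex and permutation symmetric. It is even in each $J_i$, because conjugation by $\sigma_{iz}$ reverses that bond. It is therefore nondecreasing in each $J_i\ge0$, so adding or strengthening a bond never cools the fuel. Averaging over permutations and using eq.~(\ref{exact}) gives
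\begin{equation}\label{disorder}
T_q(J_1,\dots,J_N)\ge T_q(\bar J,\dots,\bar J),
\end{equation}
where $\bar J=\sum_iJ_i/N$. Among all stars with a given mean coupling, the homogeneous one is the coldest.

For $J_i=J>0$, and thus $\epsilon_i=\epsilon$, we can also find the prefactor. We begin with the second scheme of ref.~\cite{star}, in which $\sum_{i\ge1}\vec\sigma_i/2$ is replaced by a single spin $S$. Let $K=S+1/2$. The interaction connects $|e,M-\frac12\rangle$ and $|g,M+\frac12\rangle$ with matrix element $v_M=(J/2)\sqrt{K^2-M^2}$, and leaves the two fully polarized states uncoupled. The partition function is
\begin{equation}\label{ZS}
Z_S=2\cosh\beta\omega K+2\sum_{M=1-K}^{K-1}e^{-\beta\omega M}\cosh\beta v_M .
\end{equation}
The proof of eq.~(\ref{exact}) is unchanged and gives $m=2\sinh(\beta\omega K)/Z_S$. As a check, take $\omega=6T_b$, $J=0.8T_b$ and $S=5$. The leading terms of eq.~(\ref{ZS}) give $1/m=1.0095$, or $T_q=1.12T_b$, in agreement with the $\lambda=0$ fit of ref.~\cite{star}.

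For large $K$, put $M=-K\cos\chi$. The larger of the two exponents in the summand becomes $\beta\epsilon K\cos(\chi-\chi_0)$, with $\tan\chi_0=J/2\omega$. It has a single nondegenerate interior maximum, whose width in $M$ is of order $\sqrt K$. All remaining terms add up to $O(Ke^{\beta\omega K})$. Laplace's method gives
\begin{equation}\label{laplace}
Z_S\simeq\frac{J}{2\epsilon}\sqrt{\frac{2\pi K}{\beta\epsilon}}\,e^{\beta\epsilon K},\qquad
T_q\simeq\frac{\omega}{2}Z_Se^{-\beta\omega K},
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one.

For the star, $Z=\sum_Sd_SZ_S$, where $d_S$ is the multiplicity of total outer spin $S$. Define $z_S=\sinh(\beta\epsilon K)/\sinh(\beta\epsilon/2)$. The weights $d_Sz_S/[2\cosh(\beta\epsilon/2)]^N$ are the distribution of the total spin of $N$ independent thermal spins with splitting $\epsilon$. In that product state, the mean of $\vec S^{\,2}/N^2$ tends to $\frac14\tanh^2(\beta\epsilon/2)$ and its variance is $O(1/N)$. Hence $2K/N\to\tanh(\beta\epsilon/2)$ in probability. By eq.~(\ref{laplace}), $Z_S/(z_S\sqrt K)$ converges as $S\to\infty$ and is thus bounded. Bounded convergence and eq.~(\ref{exact}) then give
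\begin{equation}\label{asym}
T_q\simeq\frac{\omega J}{4\epsilon}\,\frac{\sinh(\beta\epsilon/2)}{\sinh(\beta\omega/2)}
\sqrt{\frac{\pi N\tanh(\beta\epsilon/2)}{\beta\epsilon}}\;e^{cN}.
\end{equation}
Both schemes are exponential in $N=2S$, but they are not exactly equivalent, as they were taken to be in ref.~\cite{star}. The single spin has the rate $\beta(\epsilon-\omega)/2$. The star has the smaller rate $c=\int_{\beta\omega/2}^{\beta\epsilon/2}\tanh x\,dx$, and the two are close when $T_b\ll\omega$.

\section{Photonic Carnot engine}
\begin{table*}[t]\centering
\begin{tabular}{|c|c|c|}
\hline
$\lambda$ & Small-$N$ fits of ref.~\cite{star} & Large-$N$ behaviour derived here\\ \hline
$\lambda<0$ & none & bounded $T_q$\\ \hline
$\lambda=0$ & linear & $T_q\propto\sqrt N\,e^{cN}$, never inverted\\ \hline
$\lambda>0$ & linear to quartic & population inversion\\ \hline
\end{tabular}
\caption{Temperature of the central spin of a homogeneous star, from eqs.~(\ref{asym}) and~(\ref{limit}). The same three regimes occur for inhomogeneous couplings, with the rate $c$ of eq.~(\ref{rate}).}
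\label{table1}
\end{table*}

During the hot stroke of the PCE, the central spins cross a cavity mode of frequency $\Omega=\omega$ one at a time. Each interacts with the mode for a time $\tau$ through $g(\sigma_{+}a+\sigma_{-}a^\dagger)$, where $\sigma_+=|e\rangle\langle g|$. The cold reservoir is the bath at $T_b$. Following refs.~\cite{scully,star}, we neglect the small change of $\Omega$ along the hot stroke.

We first treat the lossless engine. Let $\theta=g\tau$. A passage exchanges $|e,n-1\rangle$ and $|g,n\rangle$ with probability $s(n)=\sin^2(\theta\sqrt n)$. The photon distribution $P_n\propto(p_e/p_g)^n$ satisfies detailed balance for any $\theta$. It is normalizable when $m>0$, and it is the only stationary distribution if $s(n)\ne0$ for all $n\ge1$~\cite{filipowicz}. The field therefore has temperature $T_f=T_q$ and mean photon number $\bar n=p_e/m$, with no weak-coupling approximation. For the homogeneous XX star, the efficiency $\eta=1-T_b/T_f$ obeys
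\begin{equation}\label{eff}
1-\eta=O\big(N^{-1/2}e^{-cN}\big),
\end{equation}
which improves on every power law.

We now determine what the other anisotropies give. Fix $\lambda$, $\beta$ and $\omega$, and let $0<J_-\le J_i\le J_+$ with $J_\pm$ independent of $N$. For $-1\le u\le1$, define $\phi(u)=\Phi(\sqrt{1-u^2},0,u)$. We claim that $\phi$ has a unique maximizer $u_*$ and that
\begin{equation}\label{limit}
\begin{split}
\ln Z&=\phi(u_*)+O(N^{2/3}),\\
m&=-u_*+O(N^{-1/6}).
\end{split}
\end{equation}
For $|\lambda|\ge1$ we have $u_*=\mathrm{sgn}\,\lambda$. For $|\lambda|<1$, $u_*$ lies between the smallest and the largest of the numbers
\begin{equation}\label{ui}
u^{(i)}=\mathrm{sgn}\,\lambda\;\min\left\{1,\frac{2|\lambda|\omega}{(1-\lambda^2)J_i}\right\}.
\end{equation}

To prove this, write $\phi=\sum_iF(q_i)$ with $F(q)=\ln[2\cosh(\beta\sqrt q/2)]$ and
\begin{equation}
q_i(u)=\omega^2+\frac{J_i^2}{4}+\lambda\omega J_iu-\frac{(1-\lambda^2)J_i^2}{4}u^2 .
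\end{equation}
The derivative $F'$ is positive and decreasing, and is bounded away from zero on the range of the $q_i$. For $|\lambda|<1$, each $q_i$ is a concave parabola with its maximum on $[-1,1]$ at $u^{(i)}$. It follows that $-\phi''$ exceeds a positive multiple of $N$, and that $u_*$ is located as stated. For $\lambda\ge1$ we have $q_i(1)-q_i(u)\ge\lambda\omega J_i(1-u)$, and the case $\lambda\le-1$ follows by $u\to-u$. In all cases there is a $\mu>0$, independent of $N$, such that
\begin{equation}\label{gap}
\Phi(\vec u)\le\phi(u_z)\le\phi(u_*)-\mu N(u_z-u_*)^2
\end{equation}
for $|\vec u|\le1$. The first inequality holds because $|\vec h_i|$ increases with $u_x^2+u_y^2$.

Equation~(\ref{pinch}) gives $\ln Z\ge\phi(u_*)-\beta\omega/2$. For the upper bound we adapt the conditioning method used for product-state approximations~\cite{brandao,bergamaschi}. Imagine measuring $k$ distinct, randomly chosen outer spins in turn, each along a random axis $\alpha\in\{x,y,z\}$. Let $\vec u_j$ be the conditional Bloch vector of the central spin after $j$ measurements, and let $\E$ denote the average over choices and outcomes. The $\vec u_j$ form a martingale in the unit ball, so $\sum_{j<k}\E|\vec u_{j+1}-\vec u_j|^2\le1$. We can thus fix a $j<k$ with $\E|\vec u_{j+1}-\vec u_j|\le k^{-1/2}$.

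Let $\langle\cdot\rangle_j$ denote conditional expectation values at this step, and $\mathcal R$ the set of outer spins not yet measured. If the next measurement is $\sigma_{i\alpha}$, with outcome $o=\pm1$, the mean of $o\,(\vec u_{j+1}-\vec u_j)_\alpha$ equals
\[
C_{i\alpha}=\langle\sigma_{0\alpha}\sigma_{i\alpha}\rangle_j-\langle\sigma_{0\alpha}\rangle_j\langle\sigma_{i\alpha}\rangle_j .
\]
There are at most $3N$ equally likely choices of $(i,\alpha)$. Hence $\E\sum_{i\in\mathcal R,\alpha}|C_{i\alpha}|\le3Nk^{-1/2}$. The central Zeeman term and the terms of $H$ that involve measured spins have total norm $O(k)$. The measurements leave the averages of all other terms unchanged, so
\begin{equation}\label{energy}
\langle H\rangle=\E\sum_{i\in\mathcal R}\tfrac12\vec h_i(\vec u_j)\cdot\langle\vec\sigma_i\rangle_j+O\big(k+Nk^{-1/2}\big).
\end{equation}

Discarding the central and the measured spins lowers the von Neumann entropy $\mathcal S$ by at most $(j+1)\ln2$. Conditioning on $j$ binary outcomes lowers it on average by at most $j\ln2$. By subadditivity,
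\begin{equation}\label{entropy}
\mathcal S(\rho)\le\E\sum_{i\in\mathcal R}\mathcal S(\rho_{i|j})+2k\ln2,
\end{equation}
where $\rho_{i|j}$ is the conditional state of spin $i$. We insert eqs.~(\ref{energy}) and~(\ref{entropy}) into $\ln Z=\mathcal S(\rho)-\beta\langle H\rangle$ and apply the Gibbs variational principle to each spin in $\mathcal R$. The missing terms of $\Phi$ are positive and can be restored. With $k=\lceil N^{2/3}\rceil$ this gives
\begin{equation}
\ln Z\le\E\,\Phi(\vec u_j)+O(N^{2/3}).
\end{equation}
Together with eq.~(\ref{gap}) and the lower bound, this proves the first line of eq.~(\ref{limit}) and shows that $\E(u_{j,z}-u_*)^2=O(N^{-1/3})$. Since $\E u_{j,z}=-m$, the second line follows.

Table~\ref{table1} collects the consequences. At $\lambda=0$ we have $u_*=0$, and eqs.~(\ref{exact}) and~(\ref{limit}) give $\ln(T_q/\omega)=cN+O(N^{2/3})$. The rate~(\ref{rate}) is therefore exact for inhomogeneous stars as well. For $\lambda<0$, the polarization of a large star is bounded away from zero and $T_q$ remains bounded. For $\lambda>0$, every sufficiently large star is inverted. No fixed anisotropy produces asymptotic power-law growth.

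The steep fit of ref.~\cite{star} at $\lambda=1$ describes the approach to this inversion. In the spin-$S$ scheme at $\lambda=1$, the multiplet of total spin $K-1$ lies $JK$ below that of total spin $K$. The diagonal elements of $\sigma_{0z}$ in the two are $-M/K$ and $M/K$, respectively. Thus $m$ has the sign of $w_K-e^{\beta JK}w_{K-1}$, where $w_L=\sum_{M=-L}^LMe^{\beta\omega M}$. At $\omega=6T_b$, the ratio $w_K/w_{K-1}$ equals $e^6K/(K-1)$ to within $0.3\%$. For $J=0.8T_b$, the sign therefore changes between $N=14$ and $N=15$. Very high temperatures can be reached by tuning $J$ or $T_b$ close to this crossing, but a larger network takes the maser above threshold.

The exponential law also requires resonance within the star. Let $\lambda=0$ and shift the central frequency by $\delta$. The operator $D=V+\delta\sigma_{0z}/2$ commutes with $H_0$, and $D^2=V^2+\delta^2/4\equiv\Lambda^2$. We use $e^{-\beta D}=\cosh\beta\Lambda-D\sinh(\beta\Lambda)/\Lambda$, eq.~(\ref{index}), and the fact that odd functions of $V$ flip the central spin. This gives
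\begin{align}
mZ&=m_bZ_0\cosh\frac{\beta\delta}{2}+\frac{\delta}{2}\Tr\Big[e^{-\beta H_0}\frac{\sinh\beta\Lambda}{\Lambda}\Big],\nonumber\\
Z&=m_bZ_0\sinh\frac{\beta\delta}{2}+\Tr[e^{-\beta H_0}\cosh\beta\Lambda].
\end{align}
The last trace is at least its value at $\delta=0$, which exceeds $Z_0e^{cN}/\cosh(\beta\omega/2)$. Eigenvalues with $\beta\Lambda<cN/2$ thus carry exponentially small weight, and all others are of order $N$. Apart from exponentially small terms, $m$ is then of order $\delta/N$, with the sign of $\delta$. A fixed positive detuning eventually reduces the growth to linear, and a negative one causes a weak inversion.

At resonance, the temperature of the XX fuel is fixed by its quantum correlations. The Wigner--Yanase skew information~\cite{wigner} of the central spin along a unit vector $\vec u$ is
\[
I_{\vec u}=-\tfrac12\Tr\big([\sqrt\rho,\vec u\cdot\vec\sigma_0]^2\big).
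\]
Its minimum over $\vec u$ is the local quantum uncertainty $\mathcal U$. This measure vanishes exactly when the discord for measurements on the central spin vanishes~\cite{girolami}. Conjugation by $\sigma_{0z}$ reverses $V$, which commutes with $H_0$. Hence $\sqrt\rho\,\sigma_{0z}\sqrt\rho\,\sigma_{0z}=e^{-\beta H_0}/Z$ and $I_z=1-Z_0/Z$. Equation~(\ref{exact}) becomes
\begin{equation}\label{skew}
\tanh\frac{\omega}{2T_q}=(1-I_z)\tanh\frac{\omega}{2T_b}.
\end{equation}
The exponential growth of $T_q$ is thus equivalent to an exponentially fast approach of $I_z$ to its maximal value of one.

To compare $I_z$ with $\mathcal U$, expand $\sqrt\rho=X_0+\sum_\alpha\sigma_{0\alpha}X_\alpha$ in Hermitian operators on the outer spins, and let $G_{\alpha\alpha'}=\Tr_{\rm out}X_\alpha X_{\alpha'}$. The Pauli algebra gives $I_{\vec u}=4(\Tr\,G-\vec u\cdot G\vec u)$. Rotational symmetry about $z$ forces $G=\mathrm{diag}(G_\perp,G_\perp,G_z)$. Then $I_z=8G_\perp$ and $I_x=4(G_\perp+G_z)\ge I_z/2$. Since $\mathcal U=\min(I_x,I_z)$, we find
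\begin{equation}\label{lqu}
\mathcal U\le1-m/m_b\le2\,\mathcal U .
\end{equation}
Discord is therefore necessary and sufficient for heating in the XX star, and it determines the fractional loss of polarization within a factor of two. This holds for all $N$, $J_i$ and $T_b$, and extends the connection found for two atoms in ref.~\cite{lutz}.

These correlations have a price, as in other protocols that thermalize a system and then disconnect it~\cite{barra}. Once the star is isolated from the bath, all bonds can be ramped down in proportion. This leaves $\rho$ unchanged at any ramp speed, because $[\rho,H_0]=[\rho,V]=0$. The work required is $W=-\langle V\rangle$. The variational principle gives $\ln Z_0\ge\mathcal S(\rho)-\beta\langle H_0\rangle=\ln Z-\beta W$, and bond $i$ has norm $J_i/2$. Therefore
\begin{equation}\label{cost}
T_b\ln(m_b/m)\le W\le N\bar J/2 .
\end{equation}
The cost per spin is linear in $N$ and logarithmic in $T_q$. As in refs.~\cite{scully,star,wang}, $\eta$ measures the conversion into work of the heat taken up by the field, and does not include the cost of the fuel. A complete cycle that includes $W$ yields no net work from the single bath.

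We finally include damping, using the microscopic model that was simulated in ref.~\cite{star}. Spins arrive at regular intervals $\tau+\tau_0=1/(N_{\rm ex}\kappa)$. During a passage, the joint state of spin and field obeys
\begin{equation}\label{master}
\dot\varrho=-i[H_{\rm JC},\varrho]+\gamma\mathcal D_{\sigma_-}\varrho+\kappa\mathcal D_a\varrho ,
\end{equation}
where $H_{\rm JC}$ is the resonant Jaynes--Cummings Hamiltonian and $\mathcal D_x\varrho=x\varrho x^\dagger-\frac12\{x^\dagger x,\varrho\}$. The empty cavity then decays for a time $\tau_0$. Let $\hat n=a^\dagger a$, and let $\bar n_l$ be its mean just before passage $l$.

Without damping, a passage changes $\bar n_l$ by the average of $p_e[s(n+1)-s(n)]-m\,s(n)$. The inequalities $|\sin y|\le y$ and $\sin y\ge y-y^3/6$ for $y\ge0$ imply $s(x)\le\theta^2x$ and $s'(x)\ge\theta^2-\frac23\theta^4x$. The change is therefore at least
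\begin{equation}\label{gain}
p_e\theta^2\left(1-\theta^2/3\right)-\left(m\theta^2+\tfrac23p_e\theta^4\right)\bar n_l .
\end{equation}

Let $\hat n(t)$ be the undamped Heisenberg operator. Differentiating $\Tr[\varrho(t)\hat n(\tau-t)]$ shows that damping adds exactly
\begin{equation}\label{duhamel}
\int_0^\tau\!dt\;\Tr\big[\varrho(t)\,(\gamma\mathcal D^\dagger_{\sigma_-}+\kappa\mathcal D_a^\dagger)\,\hat n(\tau-t)\big].
\end{equation}
The excitation number $\mathcal N=\hat n+|e\rangle\langle e|$ commutes with $H_{\rm JC}$. Thus $\hat n(t)=\mathcal N-\frac12-Y$, where $Y=\sigma_{0z}(t)/2$ has norm $1/2$ and commutes with $\mathcal N$. For the atomic term, $\mathcal D^\dagger_{\sigma_-}\mathcal N\ge-1$ and $\|\mathcal D^\dagger_{\sigma_-}Y\|\le1$. For the cavity term,
\begin{align}
\mathcal D_a^\dagger\hat n(t)&=-\hat n-a^\dagger Ya+\mathcal NY-\tfrac12\{|e\rangle\langle e|,Y\}\nonumber\\
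&\ge-2\mathcal N-\tfrac12 .
\end{align}
During the passage $\langle\mathcal N\rangle$ can only decrease, so it never exceeds $\bar n_l+\frac12$. The integral~(\ref{duhamel}) is then at least $-2\gamma\tau-\kappa\tau(2\bar n_l+\frac32)$.

Including the decay of the empty cavity, we obtain $\bar n_{l+1}\ge e^{-\kappa\tau_0}[(1-A)\bar n_l+B]$, where
\begin{align}
A&=m\theta^2+\tfrac23p_e\theta^4+2\kappa\tau,\nonumber\\
B&=p_e\theta^2(1-\theta^2/3)-2\gamma\tau-\tfrac32\kappa\tau .
\end{align}
For $A\le1$, iteration gives
\begin{equation}\label{lossy}
\bar n\equiv\liminf_{l\to\infty}\bar n_l\ge\frac{B}{e^{\kappa\tau_0}-1+A}.
\end{equation}
This bound accounts for both damping channels and for the saturation of the gain. For vanishing losses and small $\theta$ it tends to the ideal value $p_e/m$. It follows the exponential law as long as $m\theta^2$ dominates the denominator, and then levels off at a value set by the cavity.

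We evaluate it with the parameters of ref.~\cite{star}: $\Omega/2\pi=50$ GHz, $\Omega=6T_b$, $Q=\Omega/\kappa=2\times10^{10}$, $g/\pi=50$ kHz, $\gamma/2\pi=33.3$ Hz and $N_{\rm ex}=6500$. We choose $\theta=0.1$, which corresponds to $\tau\approx0.64\,\mu$s in place of their $9.5\,\mu$s. Then $\kappa\tau=10^{-5}$, $\gamma\tau=1.332\times10^{-4}$ and $e^{\kappa\tau_0}-1<1.44\times10^{-4}$. For any $0<m\le10^{-3}$ we have $A<6.34\times10^{-5}$ and $B>4.69\times10^{-3}$, so $\bar n>22.6$. The effective field temperature, defined as in ref.~\cite{star}, is $T_f=\Omega/\ln(1+1/\bar n)>\Omega\bar n$. It follows that
\begin{equation}\label{numbers}
T_f>135\,T_b,\qquad\eta>99.2\%,
\end{equation}
compared with the reported $T_f=3.28\,T_b$ and $\eta\approx70\%$.

By eq.~(\ref{mbound}), the condition $m\le10^{-3}$ holds once $cN\ge9.22$, and for a homogeneous star $c\ge m_b\beta(\epsilon-\omega)/2$. At the coupling $J=0.8T_b$ of ref.~\cite{star}, $c>0.0066$ and any $N\ge1400$ suffices. At $J=\omega$, $c>0.35$ and any $N\ge27$ suffices. By eq.~(\ref{disorder}), the same sizes suffice for arbitrary couplings with these means. At weak coupling the advantage thus needs a large star. For $N=10$ and $J=0.8T_b$, the isotropic fuel is still the hotter one.

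\section{Conclusions}
We have shown that a resonant XX spin-star network in a single thermal bath supplies a fuel whose temperature grows exponentially with the number of outer spins. An index identity keeps the fuel below the maser threshold at every size and expresses its temperature through the skew information of the central spin. Inhomogeneous couplings can only enhance the effect. Every other fixed XXZ anisotropy ends in saturation or inversion, so the power laws fitted earlier are finite-size effects. The efficiency of the lossless PCE approaches unity exponentially, and that of the damped PCE exceeds $99.2\%$ for the microwave cavity parameters considered previously.

The exponential law relies on pure, resonant exchange coupling, and the preparation work grows linearly with $N$. We have also assumed that the star reaches equilibrium. The dependence of its thermalization time on $N$, which sets how many stars must run in parallel to supply the beam, remains to be determined.

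\end{document}
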